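\documentclass[12pt,aps,amssymb,tightenlines]{revtex4}
\usepackage{amsmath}
\def\l{\lambda}
\def\d{\delta}
\def\p{\partial}
\def\s{\sigma}
\def\n{\nabla}
\def\t{\theta}

\begin{document}

\title{Plane fronted waves in Lovelock-Yang-Mills theory beyond type N}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study plane fronted gravitational waves in Lovelock-Yang-Mills theory, of any order and in any dimension $d\geq5$, with no assumption on their algebraic type. The field equations depend on only three combinations of the couplings. Away from degenerate vacua they reduce to one first order system followed by linear equations. We solve this system completely for non-rotating waves. There are exactly three families, and the known type N waves form a subclass of the first. Every even dimensional theory with an Einstein term has Yang-Mills waves, even if it has no maximally symmetric vacuum. So does every theory with a unique AdS vacuum. In Chern-Simons gravity with $d\geq7$ these waves must rotate, and we construct them explicitly.
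\end{abstract}

\maketitle

\section{Introduction}

Above four dimensions, the Einstein tensor is one of several conserved symmetric tensors built from the metric and its first two derivatives \cite{Lovelock}. The next one appears among the string corrections to gravity \cite{Zw}. In dimension $d=n+2\geq5$ we write their general combination as
\begin{equation}\label{lov}
{\cal G}^a{}_b=-\sum_{p=0}^{[(n+1)/2]}a_p\,\frac{(n+1-2p)!}{2^{p+1}(n-1)!}\,
\d^{a\,c_1d_1\cdots c_pd_p}_{b\,e_1f_1\cdots e_pf_p}\,
R^{e_1f_1}{}_{c_1d_1}\cdots R^{e_pf_p}{}_{c_pd_p},
\end{equation}
where $\d$ is a determinant of Kronecker deltas. The field equations are ${\cal G}_{ab}=8\pi T_{ab}$. With this normalization $a_1$ multiplies the Einstein tensor, and the curvatures of the maximally symmetric vacua are the real roots of
\begin{equation}
F(\l)=\sum_p a_p\l^p .
\end{equation}

Following Gleiser and Dotti \cite{GD}, we call a space-time a plane fronted gravitational wave (PFGW) if it has a null geodesic congruence, free of shear, expansion and twist, that is orthogonal to space-like $n$-surfaces of a fixed constant curvature $\l$. It may carry a null Yang-Mills (YM) field whose wave vector is tangent to the congruence. Using the metrics of \cite{ORR,Ob}, they found that $\l$ must be a root of $F$, and a simple root if the YM field is nonzero. This excludes YM waves from theories without a maximally symmetric vacuum and from the unique-vacuum (BTZ) theories of \cite{BTZ}. Ortaggio, Vold\v{r}ich and Barrientos \cite{OVB} later proved that these metrics exhaust the Kundt space-times of Weyl and traceless Ricci type N.

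The definition of a PFGW does not mention the algebraic type, and in this paper we impose none. Both exclusions then disappear. In Section \ref{eqs} we obtain the field equations for all PFGWs. For $F'(\l)\neq0$ we reduce them to a first order system for one 1-form, followed by linear equations. In Section \ref{nonrot} we find all non-rotating solutions of that system. Section \ref{rot} gives rotating ones, and Section \ref{deg} treats $F'(\l)=0$. In Section \ref{con} we determine exactly which $\l$ admit non-rotating YM waves. All results are local.

The closest earlier work beyond type N concerns vacuum solutions. Ortaggio \cite{Or} studied Lovelock vacua with a recurrent null vector, and \v{S}varc, Podolsk\'y and Hru\v{s}ka \cite{SPH} studied Gauss-Bonnet Kundt vacua without off-diagonal terms. These works allow more general wave fronts, but in both the 1-form $\tau$ defined below vanishes. They overlap with the vacuum members of our family II, whose Nariai type background is found in \cite{MWR}. It was also noted in \cite{Or} that type III and N metrics automatically solve the equations at a triply degenerate vacuum. The background of our family III is a space-like analogue of known exponential cosmologies \cite{CPT}. For type III Einstein-Yang-Mills waves in four dimensions see \cite{FvH}, and for null YM fields in higher order theories see \cite{Ku,GST}. To our knowledge the general reduction, the completeness of the three families, and the existence results of Sections \ref{rot} to \ref{con} are new.

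\section{PFGWs in Lovelock-Yang-Mills theory}\label{eqs}

\subsection{Curvature}

A PFGW is a Kundt space-time, so it has local coordinates \cite{PZ} in which
\begin{equation}\label{met}
ds^2=2\,du\,(dr+W+H\,du)+h,\qquad W=W_i(u,r,x)\,dx^i,\quad H=H(u,r,x).
\end{equation}
The rays are tangent to $\ell=\p_r$, and $h$ is the metric of the fronts. Since all fronts have curvature $\l$, a $u$-dependent change of the $x^i$ makes $h$ independent of $u$. We write $\n$ and $\Delta$ for its connection and Laplacian.

Take $\t^0=dr+W+Hdu$, $\t^1=du$ and an orthonormal coframe $\t^i$ of $h$. The dual frame has $e_0=\ell$ and $e_1=\p_u-H\p_r$. From now on $i,j,k$ are frame indices. Define
\begin{equation}
D_i=\n_i-W_i\p_r,\quad \tau_i=\tfrac12\p_rW_i,\quad q_{ij}=D_{[i}W_{j]},\quad V_i=D_iH-e_1W_i .
\end{equation}
The connection forms are
\begin{align*}
\omega_{01}&=-\tau_i\t^i-\p_rH\,\t^1, & \omega_{0i}&=-\tau_i\t^1,\\
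\omega_{1i}&=-\tau_i\t^0+V_i\t^1+q_{ij}\t^j, & \omega_{ij}&=\omega^{(h)}_{ij}-q_{ij}\t^1 .
\end{align*}
Write $R_{abcd}=\l(g_{ac}g_{bd}-g_{ad}g_{bc})+K_{abcd}$. The second structure equation gives, up to symmetries, the following nonzero components of $K$:
\begin{align}
K_{010i}&=-\xi_i, & \xi_i&=\p_r\tau_i,\nonumber\\
K_{0101}&=-m, & m&=\p_r^2H-|\tau|^2-\l,\nonumber\\
K_{0i1j}&=B_{ij},\quad K_{01ij}=2A_{ij}, & B_{ij}&=D_j\tau_i-\tau_i\tau_j-\l\d_{ij},\nonumber\\
K_{011i}&=\chi_i, & \chi_i&=D_i\p_rH-e_1\tau_i+\tau_kq_{ki},\label{K}\\
K_{1kij}&=\Psi_{kij}, & \Psi_{kij}&=D_kq_{ij}+\tau_iq_{jk}-\tau_jq_{ik},\nonumber\\
K_{1i1j}&=\Omega_{ij}, & \Omega_{ij}&=-D_{(i}V_{j)}+q_{ki}q_{kj}.\nonumber
\end{align}
Here $B=S+A$ is split into its symmetric and antisymmetric parts. We set $s=\mathrm{tr}\,S$ and $\psi_i=\Psi_{kik}$, and note that $\p_rq=-2A$.

We call the wave \emph{non-rotating} if $R(X,Z)\ell=0$ for all $X,Z$ orthogonal to $\ell$. This means $\xi=0$ and $A=0$, that is, $\tau$ is closed on each hypersurface $u=$ const.

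\subsection{The Lovelock tensor}

Insert the decomposition of the Riemann tensor in (\ref{lov}). Contracting one constant curvature factor with the $p$-th delta produces $2\l(n+3-2p)(n+2-2p)$ times the preceding delta. This turns the $p$-th numerical coefficient into the $(p-1)$-th. Hence the part of ${\cal G}$ of degree $j$ in $K$ is the $j$-th term of (\ref{lov}), with $R$ replaced by $K$ and $a_j$ by $F^{(j)}(\l)/j!$.

By (\ref{K}), a component $K^{ef}{}_{cd}$ vanishes unless it has an upper index $0$ or a lower index $1$. In an antisymmetrized product each of these can occur only once, so all terms with $j\geq3$ vanish. Therefore, at any Lovelock order,
\begin{equation}\label{jet}
{\cal G}_{ab}=-\tfrac12n(n+1)F\,g_{ab}+F'\,G_{ab}+c\,L_{ab},\qquad c=\frac{F''}{2(n-1)(n-2)} .
\end{equation}
Here and below $F,F',F''$ are evaluated at $\l$. The tensors $G$ and $L^a{}_b=-\frac18\d^{a\cdots}_{b\cdots}KK$ are the Einstein and Gauss-Bonnet tensors formed from $K$. Taking traces of (\ref{K}) gives $G_{00}=0$ and
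\begin{gather*}
G_{0i}=\xi_i,\qquad G_{01}=-s,\qquad G_{ij}=2S_{ij}-(m+2s)\d_{ij},\\
G_{1i}=\chi_i+\psi_i,\qquad G_{11}=\Omega_{ii}.
\end{gather*}

In $L_{0b}=L^1{}_b$ neither factor can have a lower index $1$, so $L_{0b}=0$. In $L_{11}=L^0{}_1$ one factor carries the upper $0$ and the other the lower $1$, and all their remaining indices are transverse. Thus
\begin{equation}\label{L11}
L_{11}=\d^{k\,i'j'}_{k'i\,j}\,\Psi_{k'i'j'}\Psi_{kij}=2\left(|\Psi|^2-2|\psi|^2\right).
\end{equation}
This quadratic form is familiar from type III metrics \cite{MP,Or}.

The other components follow by covariance. The null rotation $\hat\d e_0=0$, $\hat\d e_1=y_ie_i$, $\hat\d e_i=-y_ie_0$ preserves the pattern of vanishing components of $K$. It gives
\begin{gather*}
\hat\d\Psi_{kij}=2y_kA_{ij}-y_iB_{jk}+y_jB_{ik},\qquad \hat\d\psi=(S+3A-s)y,\qquad \hat\d B_{ij}=-\xi_iy_j,\\
\hat\d L_{11}=2y_iL_{1i},\qquad \hat\d L_{1i}=L_{ij}y_j .
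\end{gather*}
Varying (\ref{L11}), then varying the result, and using $\Psi_{[kij]}=0$, we obtain $L_{1i}=4M_i$ and $L_{ij}=-8Y_{ij}$, where
\begin{align}
M_i&=s\psi_i-S_{ij}\psi_j-S_{jk}\Psi_{jik}+3A_{ij}\psi_j+\tfrac32A_{jk}\Psi_{ijk},\label{M}\\
Y_{ij}&=(S^2-sS-3A^2)_{ij}+\tfrac12\left(s^2-|S|^2-3|A|^2\right)\d_{ij}
+\xi_{(i}\psi_{j)}-\Psi_{(ij)k}\xi_k-\xi_k\psi_k\,\d_{ij}.\label{Y}
\end{align}

\subsection{The field equations}

Let the gauge group be compact, with a positive invariant metric on its Lie algebra. A null field strength with wave vector $\ell$ has the form ${\cal F}=E\wedge du$ with $E(\ell)=0$. It pulls back to zero on each hypersurface $u=$ const, so there is a local gauge in which ${\cal A}=\phi\,du$. Then ${\cal F}=d\phi\wedge du$ and $\p_r\phi=0$. The commutator term in the YM equation vanishes, and $\det g=-\det h$. The YM equation and the stress tensor are therefore
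\begin{equation}\label{ym}
\Delta\phi=0,\qquad 8\pi T_{ab}=2|\n\phi|^2\,\ell_a\ell_b .
\end{equation}
The complete set of gravitational equations is
\begin{align}
F'\xi_i&=0,\label{e0i}\\
F's&=-\tfrac12n(n+1)F,\label{e01}\\
F'\,[\,2S_{ij}-(m+s)\d_{ij}]&=8c\,Y_{ij},\label{eij}\\
F'(\chi_i+\psi_i)+4c\,M_i&=0,\label{e1i}\\
F'\,\Omega_{ii}+2c\left(|\Psi|^2-2|\psi|^2\right)&=2|\n\phi|^2 .\label{e11}
\end{align}
Equation (\ref{e01}) forces $F(\l)=0$ when $s=0$, as happens in type N, but not in general.

Until Section \ref{deg} we assume $F'(\l)\neq0$, and we put
\[
\eta=\frac{4c}{F'}=\frac{2F''}{(n-1)(n-2)F'} .
\]
By (\ref{e0i}), $\tau$ is independent of $r$. Equation (\ref{e01}) and the trace free part of (\ref{eij}) involve only $B_{ij}=\n_j\tau_i-\tau_i\tau_j-\l\d_{ij}$:
\begin{equation}\label{tau}
s=-\frac{n(n+1)F}{2F'},\qquad S-\eta\,(S^2-sS-3A^2)\ \ \text{is pure trace}.
\end{equation}
The trace of (\ref{eij}) fixes $\p_r^2H$. Hence
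\begin{gather}
W=2r\tau+w,\qquad H=\tfrac12\mu r^2+\beta r+U,\label{WH}\\
\mu=\l+|\tau|^2-\frac{n-2}{n}\left[s+\eta\left(s^2-|S|^2-3|A|^2\right)\right],\label{mu}
\end{gather}
with $w,\beta,U$ independent of $r$.

The last two equations need only be imposed at $r=0$. This is a general feature of Kundt metrics \cite{OVB}, and the proof is short. Once (\ref{ym})--(\ref{eij}) hold, the conserved tensor ${\cal E}={\cal G}-8\pi T$ has the form $\ell_aJ_b+J_a\ell_b$ with $J\cdot\ell=0$. The $i$ component of its divergence is $\p_r{\cal E}_{1i}$. If ${\cal E}_{1i}=0$, the divergence is $(\p_r{\cal E}_{11})\ell_b$.

At $r=0$ we have
\begin{equation}\label{q0}
q_{ij}=\n_{[i}w_{j]}+2\tau_{[i}w_{j]},\qquad
\Psi_{kij}=\n_kq_{ij}+2w_kA_{ij}+\tau_iq_{jk}-\tau_jq_{ik},
\end{equation}
and also $V=\n U+2U\tau-\beta w-\p_uw$ and $\p_rV=\n\beta-\mu w-2\p_u\tau$. Equations (\ref{e1i}) and (\ref{e11}) become
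\begin{equation}\label{w}
\n_i\beta-\mu w_i+\tau_kq_{ki}+\psi_i+\eta M_i=\p_u\tau_i,
\end{equation}
\begin{multline}\label{U}
\n\cdot(\n U+2U\tau)=-\frac{2|\n\phi|^2}{F'}+\n\cdot(\beta w+\p_uw)+w\cdot(\n\beta-\mu w-2\p_u\tau)\\
+|q|^2+\frac\eta2\left(|\Psi|^2-2|\psi|^2\right).
\end{multline}
We have proved the following.

\emph{The PFGWs with $F'(\l)\neq0$ are exactly the metrics (\ref{met}), (\ref{WH}), (\ref{mu}) for which $\tau$ solves (\ref{tau}), $\phi$ is harmonic, $(w,\beta)$ solves the linear equation (\ref{w}), and $U$ solves the linear elliptic equation (\ref{U}).}

Equation (\ref{U}) is always locally solvable, for instance as a Dirichlet problem on a small ball. If $\p_u\tau=0$ we may take $w=\beta=0$. Every $u$-independent solution of (\ref{tau}) therefore carries a YM wave with any harmonic profile $\phi$.

\section{Solutions without rotation}\label{nonrot}

We now solve (\ref{tau}), treating $u$ as a parameter. Note that $s$ is a constant. The Ricci identity $[\n_k,\n_j]\tau_i=\l(\d_{ik}\tau_j-\d_{ij}\tau_k)$ gives
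\begin{equation}\label{int}
\n_kB_{ij}-\n_jB_{ik}=B_{ij}\tau_k-B_{ik}\tau_j-2\tau_iA_{jk}.
\end{equation}

\subsection{Isotropic $S$}

Suppose $S_{ij}=\s_0\d_{ij}$, with $\s_0=s/n$. This is forced when $F''(\l)=0$. We do not assume here that $A=0$. Since $A$ is a closed 2-form, (\ref{int}) reads
\begin{equation}\label{dA}
\n_iA_{jk}=-\s_0(\d_{ij}\tau_k-\d_{ik}\tau_j)-A_{ij}\tau_k+A_{ik}\tau_j+2\tau_iA_{jk}.
\end{equation}
Contracting, $\n_jA_{jk}=-(n-1)\s_0\tau_k+3\tau_jA_{jk}$. The divergence of the left side vanishes, and $\n\cdot\tau=n(\s_0+\l)+|\tau|^2$. Hence
\begin{equation}\label{A2}
3|A|^2=(n-1)\s_0\left[n(\s_0+\l)-2|\tau|^2\right].
\end{equation}
If $\s_0=0$, then $A=0$ and $B=0$.

Let $\s_0\neq0$. From (\ref{dA}) and the definition of $B$,
\[
\n|A|^2=-4\s_0A\tau-4A^2\tau+4|A|^2\tau,\qquad
\n|\tau|^2=2(\s_0+\l+|\tau|^2)\tau-2A\tau .
\]
The gradient of (\ref{A2}) is then
\[
(n+2)\s_0A\tau+3A^2\tau=(n-1)\s_0\left[(n+1)(\s_0+\l)-|\tau|^2\right]\tau .
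\]
The vector $A\tau$ is orthogonal to both $\tau$ and $A^2\tau$, so $A\tau=0$. Where $\tau\neq0$ it follows that $|\tau|^2=(n+1)(\s_0+\l)$, a positive constant. But then $\n|\tau|^2=0$ requires $\s_0+\l=-|\tau|^2<0$, a contradiction.

Thus an isotropic $S$ implies $A=0$, and either $B=0$ or $\tau=0$.

\subsection{Anisotropic $S$}

Now let $A=0$, and work near a point where $S$ is not isotropic. Then $\eta\neq0$, and by (\ref{tau}) all eigenvalues of $S$ at a point obey one quadratic equation. So there are exactly two, $\s_1\neq\s_2$, and $\s_1+\s_2=s+1/\eta$. Let ${\cal D}_1,{\cal D}_2$ be the eigendistributions and $n_1\leq n_2$ their dimensions. Subtracting the last relation from $n_1\s_1+n_2\s_2=s$ gives
\begin{equation}\label{key}
(n_1-1)\s_1+(n_2-1)\s_2=-1/\eta\neq0 .
\end{equation}

Write $\tau=-d\ln Q$. By (\ref{int}), the tensor
\[
C=QS=-\n\n Q-\l Qh
\]
is a Codazzi tensor, that is, $\n C$ is totally symmetric. Its eigenvalues are $f_\alpha=Q\s_\alpha$. We use two standard properties of such tensors \cite{Besse}. First, $f_\alpha$ is constant along ${\cal D}_\alpha$ if $n_\alpha\geq2$. Second, for $X,X'\in{\cal D}_\alpha$ and $Z\in{\cal D}_\gamma$ with $\gamma\neq\alpha$,
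\begin{equation}\label{cod}
(f_\alpha-f_\gamma)\langle\n_XX',Z\rangle=\langle X,X'\rangle\,Z(f_\alpha).
\end{equation}

We first exclude $n_1\geq2$. Put $f=f_1-f_2$. By (\ref{cod}), both distributions are totally geodesic for the metric $f^2h$, which is therefore locally a product. Its curvature components $R(X,Z,X',Z)$ with $X,X'\in{\cal D}_1$ and $Z\in{\cal D}_2$ vanish. Since $h$ has constant curvature, the conformal transformation law of the curvature shows that
\begin{equation}\label{conf}
f^{-1}\n\n f-2f^{-2}\,df\otimes df\quad\text{is pure trace on }{\cal D}_1 .
\end{equation}
On ${\cal D}_1$ the Hessian of $f_1$ is pure trace by (\ref{cod}), and that of $Q$ is pure trace by the definition of $C$. Equation (\ref{key}) says $(n_1-1)f_1+(n_2-1)f_2=-Q/\eta$, so the Hessian of $f_2$ is also pure trace on ${\cal D}_1$.

By (\ref{conf}), $df\otimes df$ is then pure trace on ${\cal D}_1$. Its rank is at most one, so it vanishes there. Hence $f_2$ is constant along ${\cal D}_1$ as well as along ${\cal D}_2$. By symmetry $f_1$ is constant too, and so is $Q$. Then $\tau=0$ and $S=-\l h$ is isotropic, a contradiction.

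Therefore $n_1=1$. By (\ref{key}) both eigenvalues are constant, with
\begin{equation}\label{sig}
\s_2=\s\equiv-\frac{(n-1)F'}{2F''}\neq0,\qquad \s_1=s-(n-1)\s .
\end{equation}
Since $Q\s$ is constant along ${\cal D}_2$, we have $\tau=t\nu$, where $\nu$ is a unit field spanning ${\cal D}_1$. For $Z\in{\cal D}_2$, equation (\ref{cod}) gives $\n_Z\nu=bZ$ with $b=\s t/(\s-\s_1)$, while the definition of $S$ gives $tb=\s+\l$. So $t$ and $b$ are constants. They are nonzero because $S$ is not isotropic.

Next, $t\n_\nu\nu=(\s_1+\l+t^2)\nu$. The two sides are orthogonal, so both vanish. Thus $\n\nu=b(h-\nu\otimes\nu)$, which means that $\nu=dz$ and $h=dz^2+e^{2bz}h_0$. Constant curvature requires $\l=-b^2$ and $h_0$ flat. We may take $b>0$. Then
\[
\s=b(b+t),\qquad \s_1=b^2-t^2,\qquad s=(b+t)(nb-t)=(n+1)\s+\s^2/\l .
\]
With (\ref{tau}) and (\ref{sig}), the last equality becomes $P_3(\l)=0$, where
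\begin{equation}\label{P3}
P_3=(n-1)^2F'^3-2(n^2-1)\,\l F'^2F''+2n(n+1)\,\l FF''^2 .
\end{equation}
Conversely, let $\l=-b^2<0$ be a root of $P_3$ with $F'\neq0$. Then $F''\neq0$, and $\tau=(\s/b-b)\,dz$ has the eigenvalues (\ref{sig}), so it solves (\ref{tau}).

The spectrum of $S$ is fixed on the open set where $S$ is anisotropic. By continuity this set is also closed, so on a connected domain it is empty or everything.

\subsection{Lovelock-Yang-Mills solutions}

Define
\begin{equation}\label{P2}
P_2=(n+1)F-2\l F' .
\end{equation}
Collecting the cases and evaluating (\ref{mu}), we obtain the classification.

\emph{A non-rotating PFGW with $F'(\l)\neq0$ belongs to one of the three families below, and each family occurs whenever its condition on $\l$ holds. If $F''(\l)=0$, as in Einstein gravity, every PFGW with $F'(\l)\neq0$ is non-rotating and belongs to I or II.}
\begin{align*}
\text{I.}\quad&F(\l)=0, && \tau=-d\ln Q,\quad \n\n Q=-\l Qh, && \mu=\l+|\tau|^2 .\\
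\text{II.}\quad&P_2(\l)=0, && \tau=0, && \mu=(n-1)\l-2\l^2F''/F' .\\
\text{III.}\quad&P_3(\l)=0,\ \ \l=-b^2<0, && \tau=t\,dz,\quad h=dz^2+e^{2bz}dx^adx^a, && \mu=0 .
\end{align*}
In III, $a=1,\dots,n-1$ and $t=\s/b-b$, with $\s$ given by (\ref{sig}). The value $t=0$ is an overlap with II.

In family I, $M=0$ and (\ref{w}) is
\[
Q^{-2}\n_k(Q^2q_{ik})+\n_i(\beta+\p_u\ln Q)=\mu w_i .
\]
The solution $w=0$, $\beta=-\p_u\ln Q$ gives the waves of \cite{GD}, whose $Q/P$ is our $Q$. Solutions with $\Psi\neq0$ are of type III.

In family II, (\ref{w}) is
\[
[1-(n-2)\eta\l]\,\n_kq_{ik}+\n_i\beta=\mu w_i .
\]
For $w=\beta=0$, equation (\ref{U}) can be integrated for an arbitrary harmonic $\phi$:
\begin{equation}
ds^2=2\,du\,dr+\left(\mu r^2+2U_0-\frac{2|\phi|^2}{F'}\right)du^2+h,\qquad \Delta U_0=0 .
\end{equation}

In family III, setting $w=\beta=0$ and $r=e^{-2tz}v$ gives
\begin{equation}
ds^2=2e^{-2tz}du\,dv+2U\,du^2+dz^2+e^{2bz}dx^adx^a .
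\end{equation}
For example, if $(n-3)(t-b)\neq0$, the field $\phi=E_a(u)x^a$, with arbitrary Lie algebra valued $E_a$, produces
\[
U=-\frac{\sum_a|E_a|^2\,e^{-2bz}}{(n-3)\,b\,(t-b)\,F'} .
\]

For the metrics of \cite{GD}, the curvature operator on bivectors has a single eigenvalue. In family II with $\l\neq0$, and in family III, its eigenvalues include both $\l$ and those of $\l+S$, with $S\neq0$. These waves are therefore not locally isometric to any metric of \cite{GD}.

\section{Solutions with rotation}\label{rot}

Rotation is possible when $F''(\l)\neq0$. Let $n$ be odd and $\l>0$, and let $\zeta$ be the unit Killing field of the Hopf fibration of the round sphere. Rotation along Hopf fibres is familiar from near-horizon geometries \cite{KL} and from equal spin solutions of critical Lovelock gravity \cite{CFLP}. For $\tau=\epsilon\zeta$ with $\epsilon$ a nonzero constant,
\[
S=-\l h-\epsilon^2\zeta\otimes\zeta,\qquad A^2=-\l\epsilon^2(h-\zeta\otimes\zeta),\qquad s=-n\l-\epsilon^2 .
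\]
The eigenvalues of $S-\eta(S^2-sS-3A^2)$ along and orthogonal to $\zeta$ differ by $-\epsilon^2[1-(n+1)\eta\l]$. Hence (\ref{tau}) holds if and only if
\begin{equation}\label{hopf}
(n-1)(n-2)F'=2(n+1)\l F'',\qquad \epsilon^2=\frac{n(n+1)F}{2F'}-n\l>0 .
\end{equation}
Equation (\ref{mu}) then gives $\mu=3(n-1)(\l+\epsilon^2)/(n+1)$.

Any harmonic $\phi$ generates a wave on this background. If $\phi$ is constant along the fibres, that is, a local harmonic function on $\mathbb{CP}^{(n-1)/2}$, a solution in closed form is
\begin{equation}\label{hw}
ds^2=2\,du\,(dr+2\epsilon r\zeta)+\left(\mu r^2-\frac{2|\phi|^2}{F'}\right)du^2+h .
\end{equation}

These are not the only rotating waves. For $n=3$ and $\l=0$, the form $\tau=t(\cos tz\,dx+\sin tz\,dy)$ has $s=-t^2$ and $S^2-3A^2=t^4h$. It solves (\ref{tau}) when $t^2=6F/F'=F'/F''$.

\section{Degenerate Lovelock theories}\label{deg}

Suppose now that $F'(\l)=0$. Equation (\ref{e01}) gives $F(\l)=0$, so $\l$ is a multiple root.

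If its multiplicity is at least three, (\ref{jet}) gives ${\cal G}=0$. \emph{Every metric (\ref{met}) with fronts of this curvature is then a vacuum solution, whatever $W$ and $H$, and the YM field must vanish.}

At a double root the equations are
\begin{equation}\label{dbl}
Y_{ij}=0,\qquad M_i=0,\qquad c\left(|\Psi|^2-2|\psi|^2\right)=|\n\phi|^2 .
\end{equation}
They involve only $W$ and $\phi$, so $H$ is arbitrary. Type N metrics have $\Psi=0$, which is why they cannot carry a YM field here.

To solve (\ref{dbl}), choose a $u$-independent $Q>0$ with $\n\n Q=-\l Qh$. Take normal coordinates at a point, and set
\[
W=-2r\,d\ln Q+v(u,x)\,dx^n .
\]
Then $\xi=0$ and $B=0$, so $Y=M=0$, and $\Psi$ is independent of $r$. One second order equation for $v$ remains.

If $v$ and $\p_iv$ vanish at the origin, then there $\Psi_{kij}=\frac12(v_{ki}\d_{jn}-v_{kj}\d_{in})$, where subscripts on $v$ denote derivatives. At that point the equation is
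\begin{equation}\label{MA}
c\sum_{1\leq a<b\leq n-1}\left(v_{ab}^2-v_{aa}v_{bb}\right)=|\n\phi|^2 .
\end{equation}
Prescribe $v=\frac12(x^2)^2$ and $v_1=0$ on $x^1=0$. At the origin (\ref{MA}) becomes $-c\,v_{11}=|\n\phi|^2$. By the implicit function theorem the full equation can be solved for $v_{11}$ nearby. Harmonic functions are analytic in $x$, so the Cauchy-Kovalevskaya theorem applies and gives the following.

\emph{At a double root, every harmonic $\phi$ that is analytic in $u$ generates a local non-rotating PFGW, for either sign of $F''$.}

For $\l=0$ and $Q=1$, equation (\ref{MA}) holds at every point. In five dimensions it is a Monge-Amp\`ere equation. The field $\phi=E(u)x^1$ has the explicit solution $v=\frac12(x^2)^2-|E|^2(x^1)^2/(2c)$.

Consider finally the unique-vacuum theories \cite{BTZ},
\[
F=a(\l-\l_0)^N,\qquad \l_0<0,\qquad 2\leq N\leq(n+1)/2 .
\]
If $2N<n+1$, then $P_2$ vanishes at $\l=(n+1)\l_0/(n+1-2N)\neq\l_0$, which gives YM waves of family II. If $2N=n+1$, the theory is Chern-Simons gravity and (\ref{hopf}) is solved by
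\begin{equation}
\l=-\tfrac13(n-2)\l_0,\qquad \epsilon^2=-n\l_0 ,
\end{equation}
which gives the waves (\ref{hw}).

In the Chern-Simons case no $\l\neq\l_0$ admits a non-rotating wave. Indeed $F\neq0$ there, and $P_2=-(n+1)a\l_0(\l-\l_0)^{N-1}\neq0$. Also $s=-n(\l-\l_0)$ and $\s=-(\l-\l_0)$, so the condition $s=(n+1)\s+\s^2/\l$ of family III would force $\l_0=0$. For $d\geq7$ the root $\l_0$ has multiplicity at least three and supports no YM field. We conclude:

\emph{Every unique-vacuum theory has PFGWs with a nonzero YM field. In Chern-Simons gravity with $d\geq7$, all such waves rotate.}

\section{Comments and conclusions}\label{con}

Sections \ref{nonrot} and \ref{deg} together give a sharp criterion.

\emph{A non-rotating PFGW with a nonzero YM field and fronts of curvature $\l$ exists if and only if one of the following holds:}
\begin{enumerate}
\item[(i)] \emph{$\l$ is a simple or double root of $F$;}
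\item[(ii)] \emph{$P_2(\l)=0$ and $F'(\l)\neq0$;}
\item[(iii)] \emph{$P_3(\l)=0$, $F'(\l)\neq0$ and $\l<0$.}
\end{enumerate}
Only the simple roots in (i) are reached by type N waves.

We now show that the criterion can always be met if $a_1\neq0$ and $N=\deg F\leq n/2$.

Suppose first that $F$ has a real root. If $F(0)=0$, that root is simple and (i) holds. Otherwise take the outermost root on its half-line. The function $F\,|\l|^{-(n+1)/2}$ vanishes at this root and at infinity, and nowhere in between. At an intermediate extremum $P_2=0$ and $F\neq0$. Hence $F'\neq0$, and (ii) holds.

Suppose next that $F$ has no real root. The criterion is unchanged by $F\to-F$, so take $F>0$. Then $N\geq2$ is even and $a_N>0$. The leading term of $P_3$ is
\[
a_N^3N^2\,(2N-n-1)\,[(n+1)N-2n]\,\l^{3N-3},
\]
so $P_3>0$ for large negative $\l$, where also $F'<0$.

If $F'$ has negative zeros, let $\l_1$ be the smallest and $j$ its order. The three terms of (\ref{P3}) vanish there to orders $3j$, $3j-1$ and $2j-2$. The last one dominates, so $P_3<0$ just below $\l_1$. If $F'$ has no negative zero, put $\l_1=0$. Then $a_1<0$ and $P_3(0)=(n-1)^2a_1^3<0$. In both cases $P_3$ has a root below $\l_1$, where $F'\neq0$, and (iii) holds.

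The bound on $N$ is automatic for even $n$, so we have proved:

\emph{Every Lovelock theory with $a_1\neq0$ and $2N\leq d-2$ has plane fronted Yang-Mills waves. This includes every even dimensional theory with an Einstein term, whether or not it has a maximally symmetric vacuum.}

For Einstein-Gauss-Bonnet gravity, $F=a_0+\l+a_2\l^2$, this covers all $d\geq6$. For $d=5$, $P_2$ vanishes at $\l=-2a_0$, where $F'=1-4a_0a_2$. So (ii) holds unless $4a_0a_2=1$, in which case $F$ has a double root and (i) holds. Thus the restriction on the couplings found in \cite{GD} is absent in every dimension $d\geq5$.

We have not listed all rotating waves. For $F'F''\neq0$ we have reduced that problem to the solutions of (\ref{tau}) with $A\neq0$, and Section \ref{rot} shows that there is more than one family. At a double root we have given the equations (\ref{dbl}) and solved them for every analytic source, but we have not found their general solution.

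\end{document}
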